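\documentclass[aps,prb,onecolumn,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4-1}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hi}{H^{(i)}}
\newcommand{\Hf}{H^{(f)}}
\newcommand{\vm}{v_{\rm max}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Fate of the supersoliton: Universal decay laws for fractionalization waves
in a quenched XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the spin 1/2 XXZ chain is quenched from its Luttinger liquid (LL) phase into a
band insulator, a density bump emits waves at the maximum band velocity. These waves
were found numerically in short chains, and were interpreted as lattice versions of a
continuum ``supersoliton'' that grows as $t^{\sigma/2}$, where $\sigma/2$ is the
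anomalous dimension of the fermion. We solve the problem on the infinite chain to linear
order in the bump, with the static LL correlations of the initial state as the only input.
For a small gap and a wide bump we obtain the wave front in closed form, uniformly out to
infinite time. For $\sigma<1$ it decays first as $t^{-\sigma/2}$, with the shape of the
supersoliton continued to $\sigma\rightarrow-\sigma$, then as $t^{-1/2}$, and finally as
$t^{-2/3}$. We also treat $\sigma>1$, where the continuum theory diverges. The front
signals fractionalization at all times, but the chain has no supersoliton regime: for a
bump of width $\Delta$ the continuum dynamics fail at $t\sim\Delta$, and not at
$t\sim\Delta^3$ as previously estimated. In the continuum itself, we show that no
finite-ranged Luttinger model initial state can amplify the bump.
\end{abstract}

\maketitle


\section{Introduction}

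Few ideas in one-dimensional physics have traveled as far as the Luttinger liquid (LL),
which describes spin chains, quantum wires, and cold atomic gases with a single free
boson.\cite{Haldane81,Giamarchi} Its hallmark is \emph{fractionalization}. The bare
fermion acquires an anomalous dimension $\sigma/2$, and the step in its momentum
distribution is rounded into a power law.

Foster, Berkelbach, Reichman, and Yuzbashyan\cite{FBRY} (FBRY) showed that a quantum
quench converts this static property into motion. They placed a density bump in the
ground state of the XXZ chain and evolved it with the Hamiltonian of a non-interacting
band insulator. In density matrix renormalization group (DMRG) calculations on 202 sites,
an interacting initial state launched waves at the maximum band velocity, while a
non-interacting one did not. FBRY interpreted these waves as regularized versions of the
``supersoliton'' found earlier in the sine-Gordon model.\cite{FYA} The first of their open
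questions was whether the waves survive in longer chains and at later times.

In this paper, we answer that question by computing the front on the infinite chain. The
waves survive as a sequence of three power laws, whose shapes and amplitudes we give in
closed form. The answer differs qualitatively from the sine-Gordon prediction, however
wide the bump and however small the gap.

To our knowledge, the only later study of these waves is the extension to two dimensions
by Davis and Foster,\cite{DavisFoster} which treats interacting initial states within the
same continuum theory. Several of our tools are familiar from other settings. Ballistic
scaling\cite{Antal99} and Airy fronts\cite{Hunyadi04,EislerRacz13,Fagotti17,Musat26} are
well established for quadratic chains. Band curvature is known to reshape density
pulses\cite{Protopopov13} and to broaden the light cone in low-temperature
transport.\cite{Bertini18} Our concern is the combined effect of curvature, a gap, and a
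fractionalized initial state.


\subsection{Overview}

\subsubsection{Soft quenches and supersolitons}

The quench is characterized by the exponent $\sigma$, the width $\Delta$ and weight $Q$ of
the bump, and a parameter $M$ that sets the gap. In lattice units, the ``soft quench'' of
Ref.~\onlinecite{FBRY} is the limit
\begin{equation}\label{Soft}
	M\rightarrow0,\qquad M\Delta\geq\text{const.}>0.
\end{equation}
In the continuum theory with $0<\sigma<1$, half of the bump rides along each light cone.
It is accompanied by the supersoliton, which has an amplitude growing as $t^{\sigma/2}$
and the sign-changing (``s'') profile $F_\sigma$.\cite{FYA,FBRY} Here
\begin{equation}\label{FDef}
	F_\nu(z)\equiv e^{-z^2/2}D_{\nu/2}(\sqrt2\,z),
\end{equation}
and $D_\nu$ is the parabolic cylinder function. FBRY saw neither the growth nor the
``s'' shape in their chains. They estimated that lattice effects set in at
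$t\sim\Delta^3$ for fixed $M\Delta$, so that these could be suppressed by enlarging the
bump and the chain together.

\subsubsection{Preview of results}

Our main result is Eq.~(\ref{Front}), which gives the front of a soft quench at all times
$t\gg\Delta$. Its limits are collected in Table~\ref{Regimes}. The first regime inverts
the supersoliton: the amplitude falls as $t^{-\sigma/2}$, and the shape is a fractional
\emph{integral} of the bump instead of a fractional derivative. The second begins at the
scale $\Delta/M$, which has no continuum counterpart. From then on $\sigma$ appears in the
dependence on the gap.

\begin{table}[h]
\caption{\label{Regimes}
The front of a soft interacting quench. Here $s=\min(\sigma,1)$, and $y=x-\vm t$ is the
distance from the light cone.}
\begin{ruledtabular}
\begin{tabular}{clll}
Regime & Times & Height & Shape\\
\hline
I & $\Delta\ll t\ll\Delta/M$ & $\Delta^{-1}(\Delta/t)^{s/2}$ & $F_{-s}(y/\Delta)$\\
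II & $\Delta/M\ll t\ll\Delta^3$ & $M^{(s-1)/2}(\Delta\,t)^{-1/2}$ & $F_{-1}(y/\Delta)$\\
III & $\Delta^3\ll t$ & $M^{(s-1)/2}\,t^{-2/3}$ & $\Ai^2[y/(4t)^{1/3}]$
\end{tabular}
\end{ruledtabular}
\end{table}

We also obtain the ultimate front for an arbitrary gap [Eq.~(\ref{Airy})], its amplitude
at weak coupling with no free parameter [Eq.~(\ref{Weak})], and a bound that excludes
amplification in the continuum [Eq.~(\ref{Bound})].

All of these hold to linear order in $Q$. The time evolution is treated exactly. The
lattice asymptotics rest on the equilibrium LL description of the XXZ ground state, in the
precise form of Eq.~(\ref{Input}). We take that description as given, and do not derive it
from the Bethe ansatz.


\subsection{Outline}

In Sec.~\ref{Setup}, we reduce the quench to a single static response function.
Sec.~\ref{ContLat} establishes the continuum bound and locates the breakdown of the
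continuum theory on the lattice. The lattice front is presented in Sec.~\ref{Results}, and
we conclude in Sec.~\ref{Conc}. Appendix~\ref{APP--AA} contains the derivation of the
front with error estimates, and Appendix~\ref{APP--Weak} the weak coupling calculation.


\section{Quench setup\label{Setup}}

\subsection{Lattice model}

We use the Hamiltonians of Ref.~\onlinecite{FBRY} on an infinite chain, with the hopping
and lattice spacing set to one:
\begin{subequations}\label{Ham}
\begin{align}
	\Hi&=-\sum_j(c_j^\dagger c_{j+1}+{\rm H.c.})
	+2\gamma\sum_j\delta n_j\,\delta n_{j+1}-\sum_j\mu_j\,\delta n_j,\\
	\Hf&=-\sum_j(c_j^\dagger c_{j+1}+{\rm H.c.})+2M\sum_j(-1)^j\,\delta n_j.
\end{align}
\end{subequations}
Here $\delta n_j=c_j^\dagger c_j-1/2$, $|\gamma|<1$, and $M>0$. The ground state of $\Hi$
evolves under $\Hf$. Its Luttinger parameter, sound velocity, and exponent
are\cite{Giamarchi}
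\begin{equation}
	K=\frac{\pi}{2(\pi-\arccos\gamma)},\qquad
	u=\frac{\pi\sqrt{1-\gamma^2}}{\arccos\gamma},\qquad
	\sigma=\frac12\left(K+\frac1K\right)-1.
\end{equation}
The potential $\mu_j=(\pi u/K)\rho_0(j)$ induces the bump
\begin{equation}\label{Bump}
	\rho_0(x)=\frac{Q}{\sqrt\pi\Delta}e^{-x^2/\Delta^2},\qquad
	\tilde\rho_0(q)=Qe^{-q^2\Delta^2/4},
\end{equation}
with $Q>0$. We compute $\delta\rho(t,x)$, the part of $\langle\delta n_x(t)\rangle$ linear
in $Q$.

We measure momenta from the Fermi point, $p=k-\pi/2$. In the basis of plane waves
$(k,k+\pi)$, the single particle form of $\Hf$ is
\begin{equation}\label{hDef}
	\hat h(p)=2\sin p\,\hat\tau^3+2M\hat\tau^1
	\equiv E(p)\left[\cos\vartheta(p)\,\hat\tau^3+\sin\vartheta(p)\,\hat\tau^1\right],
\end{equation}
where $\hat\tau^{1,3}$ are Pauli matrices, $0<\vartheta<\pi$, $E=2\epsilon$, and
$\epsilon=\sqrt{\sin^2p+M^2}$. Squaring the group velocity
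$v=dE/dp=2\sin p\cos p/\epsilon$ gives the identity
\begin{equation}\label{vIdentity}
	v^2=\vm^2-4\left(\epsilon-\frac{\bar M}{\epsilon}\right)^2,\qquad
	\bar M\equiv M\sqrt{1+M^2},\qquad \vm=2\left(\sqrt{1+M^2}-M\right).
\end{equation}
The maximum occurs at the momentum $p_*<\pi/4$ with $\sin^2p_*=\bar M-M^2$, near which
\begin{equation}\label{vTop}
	v(p)=\vm\left[1-2(p-p_*)^2+\ldots\right].
\end{equation}
For a small gap $p_*\simeq\sqrt M$. Thus $1/\Delta\ll p_*\ll1$ in a soft quench: the
fastest particles lie far outside the momentum range of the bump, but well inside the range
of LL theory.

From now on we remove the Fourier components with $|q|>p_*$ from the lattice potential.
By Eq.~(\ref{Exact}) below, this changes $\delta\rho$ at any time by at most
$O(Qe^{-p_*^2\Delta^2/4})$. In a soft quench the change is smaller than every power of
$1/\Delta$.


\subsection{Dynamics}

Since $\Hf$ is quadratic, we need only the linear response $\delta\cC_{jl}$ of the initial
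correlator $\cC_{jl}=\langle c_j^\dagger c_l\rangle$. Time reversal makes it real and
symmetric. The particle-hole transformation $c_j\rightarrow(-1)^jc_j^\dagger$ reverses
$\mu_j$ and leaves the rest of $\Hi$ unchanged, so that
$\delta\cC_{jl}=(-1)^{l-j}\delta\cC_{jl}$. Only even separations $r=l-j$ respond.
Translation invariance of the unperturbed state then allows us to write
\begin{equation}\label{wDef}
	\delta\cC_{jl}=\cos\left(\frac{\pi r}{2}\right)\int\frac{dq}{2\pi}\,
	\tilde\rho_0(q)\,e^{iq(j+l)/2}\int_0^{\pi/2}dp\;w(p,q)\cos(pr).
\end{equation}
This defines the real weight $w(p,q)$, which is even in $q$ by reflection symmetry. We
extend it to be even in $p$. At $q=0$ it measures how the momentum distribution $n_k$ of
the uniform chain changes with the filling $\rho$:
\begin{equation}\label{wStatic}
	w(p)\equiv w(p,0)=\frac2\pi\left.\frac{\partial n_{\pi/2+p}}{\partial\rho}
	\right|_{\rho=1/2},\qquad \int_0^{\pi/2}dp\,w(p)=1.
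\end{equation}

Eq.~(\ref{wDef}) connects the momenta $p_\pm\equiv p\pm q/2$, and is proportional to the
identity in the $(k,k+\pi)$ space. Let the subscripts $\pm$ denote evaluation at $p_\pm$,
and let $\hat U_\pm=\exp(-i\hat h_\pm t)$. Evolving the one-body density matrix and taking
its diagonal element at site $x$ gives
\begin{equation}\label{Trace}
	\delta\rho(t,x)=\frac14\int\frac{dq}{2\pi}\,\tilde\rho_0(q)\,e^{iqx}
	\int_{-\pi/2}^{\pi/2}dp\;w(p,q)
	\tr\left\{\left[1+(-1)^x\hat\tau^1\right]\hat U_+\hat U_-^\dagger\right\}.
\end{equation}
The staggered part involves
\[
	\tr\,\hat\tau^1\hat U_+\hat U_-^\dagger
	=2i\left[\sin\vartheta_-\cos(E_+t)\sin(E_-t)-\sin\vartheta_+\sin(E_+t)\cos(E_-t)\right].
\]
This is odd under $p\rightarrow-p$, and drops out. With
$\Theta\equiv(\vartheta_+-\vartheta_-)/2$, what remains is
\begin{equation}\label{Exact}
	\delta\rho(t,x)=\int\frac{dq}{2\pi}\,\tilde\rho_0(q)\,e^{iqx}\int_0^{\pi/2}dp\;w(p,q)
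	\Big\{\cos^2\Theta\,\cos[(E_+-E_-)t]+\sin^2\Theta\,\cos[(E_++E_-)t]\Big\}.
\end{equation}
Eq.~(\ref{Exact}) is exact for all $\gamma$, $M$, and $t$. The first term describes
intraband motion, and the second Zitterbewegung. The expression in braces never exceeds
one in magnitude.


\subsection{Initial state correlator}

At large separations, bosonization gives\cite{Giamarchi,FBRY}
\begin{equation}\label{LLCorr}
	\cC_{jl}\simeq\frac{c_N\alpha^\sigma}{\pi r|r|^\sigma}
	\sin\left[\frac{\pi r}{2}+\pi\int_j^l dx\,\rho_0(x)\right],\qquad
	c_N=\frac{\sqrt\pi\,\Gamma(1+\frac\sigma2)}{\Gamma(\frac{1+\sigma}2)}.
\end{equation}
The length $\alpha(\gamma)$ is an equilibrium amplitude of the uniform chain. FBRY tested
this power law against DMRG, and found $\alpha=0.50$, $0.64$, and $0.75$ at $\sigma=0.4$,
$0.7$, and $1$.

On linearizing Eq.~(\ref{LLCorr}), we see that the $p$ integral in Eq.~(\ref{wDef}) tends
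to $2c_N\alpha^\sigma\sin(qr/2)/(q\,r^{1+\sigma})$ at large $r$. For $0<\sigma<1$ and
$p,|q|\ll1$, the inverse cosine transform is
\begin{equation}\label{wLL}
	w(p,q)\simeq\frac{\cA}{q}\left[\sgn(p_+)|p_+|^\sigma-\sgn(p_-)|p_-|^\sigma\right],
	\qquad
	\cA=\frac{\Gamma(\frac{1-\sigma}2)}{\Gamma(\frac{1+\sigma}2)}
	\left(\frac\alpha2\right)^\sigma.
\end{equation}
This is equivalent to the Wigner function of Ref.~\onlinecite{FBRY}. For $\sigma>1$ the
tail $r^{-\sigma}$ is summable, so that $w(p)$ has a finite limit at $p=0$. In that case
we define $\cA\equiv w(0)$. We exclude the marginal value $\sigma=1$, where a logarithm
appears.

With $s\equiv\min(\sigma,1)$, the only properties of the interacting state that we use are
\begin{subequations}\label{Input}
\begin{gather}
	w(p)\ \text{is continuous for}\ 0<p\leq\pi/2,\qquad
	\lim_{p\rightarrow0}p^{1-s}w(p)=s\cA,\label{InputA}\\
	\Var_{|q|\leq\kappa}w(p,q)\leq p^{s-1}\eta(\kappa/p)
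	\quad\text{for}\ \kappa\leq\pi/4.\label{InputB}
\end{gather}
\end{subequations}
Here $\Var$ is the total variation in $q$, and $\eta$ is some bounded function that tends
to zero with its argument. Near the Fermi point these follow from Eq.~(\ref{wLL}), which
is $p^{\sigma-1}$ times a continuous function of $q/p$ with finite total variation.
Elsewhere they state that the response to a slowly varying potential approaches the
response to a uniform one. No model of the short-distance correlations is required.


\section{Continuum vs.\ lattice\label{ContLat}}

\subsection{Warm-up: A Fermi sea with a random Fermi momentum}

Consider first a Luttinger model whose interaction has an arbitrary finite range,
described by a momentum-dependent $K(q)$. We define
$\sigma(q)=[K(q)+1/K(q)]/2-1\geq0$. An external potential only displaces the bosons. If
$\rho_0$ is the density that it induces, the right-mover correlator is
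therefore\cite{MattisLieb65,Giamarchi}
\begin{subequations}\label{TL}
\begin{gather}
	\langle\psi_1^\dagger(x_1)\psi_1(x_2)\rangle
	=\mathfrak C(x_1-x_2)\,
	\frac{i\exp\left[i\pi\int_{x_1}^{x_2}dx\,\rho_0(x)\right]}{2\pi(x_1-x_2+i0)},\\
	\mathfrak C(x)=\exp\left\{\int_0^\infty\frac{dq}{q}\,\sigma(q)[\cos(qx)-1]\right\}.
\end{gather}
\end{subequations}
The left-mover correlator is the complex conjugate.

The factor $\exp\{m[\cos(qx)-1]\}$ is the characteristic function of a sum of random kicks
$\pm q$, whose number is Poisson distributed with mean $m$. Products and continuous limits
of characteristic functions are again characteristic functions. Hence $\mathfrak C(x)$ is
the average of $e^{iPx}$ over a symmetric \emph{probability} distribution of $P$. Such a
phase amounts to the replacement $\rho_0\rightarrow\rho_0+P/\pi$. For one-body
observables, the interacting quench is thus an average of non-interacting quenches over a
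random Fermi momentum. Similar representations are used for environmental Coulomb
blockade\cite{IngoldNazarov} and for thermal response functions.\cite{Maldague78}

Eq.~(\ref{Exact}) carries over to the massive Dirac Hamiltonian, with $\sin p\rightarrow p$
and $0<p<\infty$. Linearizing Eq.~(\ref{TL}), the cosine transform of $w$ is
$2\,\mathfrak C(r)\sin(qr/2)/(qr)$, so that
\begin{equation}
	w(p,q)=\frac{2}{|q|}\,{\rm Prob}\left(|P-p|<\frac{|q|}{2}\right)\geq0,\qquad
	\int_0^\infty dp\,w(p,q)=1.
\end{equation}
The $p$ integral in Eq.~(\ref{Exact}) is then bounded by one. For $q\neq0$ it also
vanishes as $t\rightarrow\infty$ by the Riemann-Lebesgue lemma, because $E_+\pm E_-$ are
strictly monotonic, analytic functions of $p>0$. Since $\tilde\rho_0\geq0$, we obtain
\begin{equation}\label{Bound}
	|\delta\rho(t,x)|\leq\rho_0(0)\ \ \text{for all}\ t,x,\qquad
	\lim_{t\rightarrow\infty}\,\max_x|\delta\rho(t,x)|=0.
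\end{equation}
Whatever the strength or range of the interaction, the bump is never amplified and no part
of it propagates forever.

The regularized theory of Ref.~\onlinecite{FBRY} replaces $\mathfrak C(x)$ by
$c_N\alpha^\sigma(x^2+\zeta^2)^{-\sigma/2}$, with an independent cutoff $\zeta$. It
predicts a permanent Gaussian on the light cone, of relative amplitude
$1-c_N(\alpha/\zeta)^\sigma$. This number is $1-\mathfrak C(0)$, which vanishes for the
exact correlator in Eq.~(\ref{TL}).


\subsection{The supersoliton revisited}

For $|q|\ll p$, Eq.~(\ref{Exact}) has a simple reading. The bump is divided into copies of
weight $w(p)\,dp/2$, moving at velocities $\pm v(p)$. As a check, we recover the
supersoliton from this picture. With the Dirac spectrum, a copy with $p\gg M$ lags the
light cone by $M^2t/p^2$. For $0<\sigma<1$ and $y=x-2t$, this gives
\begin{equation}\label{SSInt}
	\delta\rho\simeq\frac{\rho_0(y)}{2}+\frac{\sigma\cA}{2}\int_0^\infty dp\,p^{\sigma-1}
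	\left[\rho_0\left(y+\frac{M^2t}{p^2}\right)-\rho_0(y)\right],
\end{equation}
as long as only copies with small $p$ have fallen behind. The integral representation of
the parabolic cylinder function reads
\begin{equation}\label{FracInt}
	\int_0^\infty dz\,z^{\nu-1}\rho_0(y+z)
	=\frac{Q\,\Gamma(\nu)}{\sqrt\pi\Delta}\left(\frac{\Delta}{\sqrt2}\right)^{\nu}
	F_{-2\nu}\left(\frac y\Delta\right).
\end{equation}
It extends to $-1<\nu<0$ when $\rho_0(y)$ is subtracted from $\rho_0(y+z)$. Setting
$z=M^2t/p^2$ and $\nu=-\sigma/2$, we find
\begin{equation}\label{SS}
	\delta\rho\simeq\frac{\rho_0(y)}{2}-\frac{Q}{2\Delta}
	\frac{\Gamma(1-\sigma)}{\Gamma(\frac{1+\sigma}2)}
	\left[\frac{\sqrt2(M\alpha)^2t}{\Delta}\right]^{\sigma/2}
	F_\sigma\left(\frac y\Delta\right).
\end{equation}
This is the formula of Ref.~\onlinecite{FBRY}, including the prefactor. The growing term
describes the initial loss of slow copies from a packet that otherwise moves rigidly. The
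rigid part consists of copies with momenta of order the cutoff.


\subsection{Band curvature}

On the lattice, those large momenta do not share a common velocity. Take the limit in
Eq.~(\ref{Soft}) with $t/\Delta$ and $x/\Delta$ fixed. At fixed $q\Delta$ and $p>0$ we have
$w(p,q)\rightarrow w(p)$, $\Theta\rightarrow0$, and $(E_+-E_-)t\rightarrow2qt\cos p$.
Eq.~(\ref{Input}) bounds $|w|$ by a multiple of $p^{s-1}$, so that dominated convergence
applies to Eq.~(\ref{Exact}):
\begin{equation}\label{Euler}
	\delta\rho(t,x)=\frac12\int_0^{\pi/2}dp\;w(p)
	\left[\rho_0(x-2t\cos p)+\rho_0(x+2t\cos p)\right]+o(Q/\Delta).
\end{equation}
The continuum theory gives $[\rho_0(x-2t)+\rho_0(x+2t)]/2$ in the same limit. For every
$\sigma>0$ the two differ by a finite fraction of the bump height at times $t\sim\Delta$.
Scaling up the bump together with the chain therefore does not remove the lattice effects.

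The estimate $\Delta^3$ of Ref.~\onlinecite{FBRY} is the time needed for a \emph{single}
copy at $p_*$ to disperse. The copies separate from one another much sooner. For
$t\gg\Delta$ and $0<x<2t$, Eq.~(\ref{Euler}) describes a wake
\begin{equation}\label{Wake}
	\delta\rho(t,x)\simeq\frac{Q\,w[\arccos(x/2t)]}{2\sqrt{4t^2-x^2}},
\end{equation}
which images $\partial n_k/\partial\rho$ across the Brillouin zone.


\section{Lattice quench results\label{Results}}

\subsection{Non-interacting quench}

At $\gamma=0$, first order perturbation theory in $\mu_j$ gives
\begin{equation}\label{wFree}
	w(p,q)=\frac{1}{\sin(|q|/2)\cos p}\quad\text{for}\ p<\frac{|q|}{2},
\end{equation}
and $w=0$ otherwise. This is the Pauli blocking identified in Ref.~\onlinecite{FBRY}.
Momenta $p\sim p_*$ are reached only through the exponentially small tail of
$\tilde\rho_0$. The uniform weight $w(p)$ vanishes for every $p>0$, and the front derived
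below is absent.


\subsection{Interacting quench}

\subsubsection{The universal front}

Let $y=x-\vm t$. The width and height scales of the front are
\begin{equation}\label{Scales}
	\lambda=\max(\Delta,t^{1/3}),\qquad
	\cH=\frac{Q}{\sqrt{\lambda t}}\left(M+\frac\lambda t\right)^{(s-1)/2}.
\end{equation}
For $t\gg\Delta$, only copies with $M\ll p\ll1$ remain within $\lambda$ of the light cone.
Their weight is $s\cA p^{s-1}$, and by Eq.~(\ref{vIdentity}) they lag by
\begin{equation}\label{Lag}
	z=t\left(p-\frac Mp\right)^2.
\end{equation}
The Dirac theory retains only the term $M^2t/p^2$. Each lag is shared by the two momenta
$p=(\sqrt{z+4Mt}\pm\sqrt z)/(2\sqrt t)$, for which $|dz/d\ln p|=2\sqrt{z(z+4Mt)}$. Adding
their contributions gives
\begin{subequations}\label{Front}
\begin{align}
	\delta\rho(t,x)&=\int_0^\infty dz\,\cK_t(z)\,\rho_t(y+z)+o(\cH),\\
	\cK_t(z)&=\frac{s\cA}{4(4t)^{s/2}}\,
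	\frac{\left(\sqrt{z+4Mt}+\sqrt z\right)^s+\left(\sqrt{z+4Mt}-\sqrt z\right)^s}
	{\sqrt{z(z+4Mt)}},\label{Kernel}\\
	\rho_t(y)&=Q\int_{-\infty}^\infty\frac{dq}{2\pi}
	\exp\left(iqy+\frac{i\,t\,q^3}{3}-\frac{q^2\Delta^2}{4}\right).
\end{align}
\end{subequations}
The function $\rho_t$ is a single dispersing copy of the bump. The left-moving front is
the mirror image.

In Appendix~\ref{APP--AA} we derive Eq.~(\ref{Front}) from Eqs.~(\ref{Exact}) and
(\ref{Input}). It holds at fixed $\gamma\neq0$ in the soft limit, as
$t/\Delta\rightarrow\infty$ with $y/\lambda$ bounded. There is no upper limit on $t$. The
initial state enters only through $s$ and the static amplitude $\cA$. The limit is not
uniform as $\sigma\rightarrow0$, so that weaker interactions require softer quenches.

\subsubsection{Three decay laws}

For $t\ll\Delta^3$ we can replace $\rho_t$ by $\rho_0$. If in addition $t\ll\Delta/M$,
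the kernel reduces to $(s\cA/4)\,t^{-s/2}z^{s/2-1}$. Eq.~(\ref{FracInt}) then gives
\begin{equation}\label{RegI}
	\delta\rho\simeq\frac{\cA\,Q\,\Gamma(1+\frac s2)}{2\sqrt\pi\,\Delta}
	\left(\frac{\Delta}{\sqrt2\,t}\right)^{s/2}F_{-s}\left(\frac y\Delta\right),
	\qquad\Delta\ll t\ll\frac\Delta M.
\end{equation}
Like the supersoliton in Eq.~(\ref{SS}), this wave has a rigid shape set by the
interaction. Its exponent and its shape index both have the opposite sign. The decay
exponent increases with $\sigma$ until it saturates at $1/2$ for $\sigma>1$.

For $t\gg\Delta/M$ the two momenta merge at $p_*$, and the kernel becomes
$s\cA M^{(s-1)/2}/(4\sqrt{tz})$. Thus
\begin{equation}\label{RegII}
	\delta\rho\simeq\frac{s\cA\,Q\,M^{(s-1)/2}}{4\Delta}
	\left(\frac{\Delta}{\sqrt2\,t}\right)^{1/2}F_{-1}\left(\frac y\Delta\right),
	\qquad\frac\Delta M\ll t\ll\Delta^3.
\end{equation}

Finally, for $t\gg\Delta^3$ we have $\rho_t(y)\simeq Q\,t^{-1/3}\Ai(y/t^{1/3})$. Using the
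identity\cite{Vallee}
\begin{equation}\label{AiryId}
	\int_{-\infty}^\infty d\xi\,\Ai(z+\xi^2)=2^{2/3}\pi\Ai^2(2^{-2/3}z),
\end{equation}
we obtain
\begin{equation}\label{RegIII}
	\delta\rho\simeq\frac{\pi s\cA\,Q\,M^{(s-1)/2}}{(4t)^{2/3}}
	\Ai^2\left[\frac{y}{(4t)^{1/3}}\right],\qquad t\gg\Delta^3.
\end{equation}

For $\sigma<1$ we have $\cA>0$, and the leading front is non-negative at all times. When
$t\ll\Delta^3$ it is the convolution of $\rho_0$ with a positive kernel. When
$t\gg\Delta/M$ it is the convolution of $\rho_0$ with $\Ai^2$. These ranges overlap, so
that the ``s'' shape never appears.

\subsubsection{Arbitrary gap; weak coupling}

The last stage does not require a soft quench. For fixed $M$ and $\Delta$, we show in
Appendix~\ref{APP--AA} that
\begin{equation}\label{Airy}
	\delta\rho(t,x)=\frac{\pi Q\,w(p_*)}{(2\vm t)^{2/3}}
	\Ai^2\left[\frac{x-\vm t}{(2\vm t)^{1/3}}\right]+o(t^{-2/3})
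\end{equation}
as $t\rightarrow\infty$ with the argument of $\Ai$ bounded. The Airy form is the generic
caustic of a free band.\cite{Hunyadi04,EislerRacz13} The information lies in the
amplitude, which by Eq.~(\ref{wStatic}) measures $\partial n_k/\partial\rho$ at one
momentum away from the Fermi point. That momentum is tuned by the gap. The amplitude is
zero for a Fermi gas, so that the distinction found by FBRY persists to infinite time.

At weak coupling the amplitude can be computed for any gap. In Appendix~\ref{APP--Weak} we
find that, at fixed $p>0$ and to second order in $\gamma$,
\begin{equation}\label{Weak}
	w(p)=\frac{\gamma^2}{\pi^2}\left[g\left(\frac p2\right)
	+g\left(\frac{\pi-p}{2}\right)\right],\qquad
	g(\beta)=\frac{\beta}{\sin^2\beta}+4\cot\beta\,\ln\cos\beta.
\end{equation}
This is strictly positive. It fixes the front in Eq.~(\ref{Airy}) and the wake in
Eq.~(\ref{Wake}) with no free parameter. At small $p$ it tends to $\sigma/p$ with
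$\sigma=2\gamma^2/\pi^2$, which confirms Eq.~(\ref{InputA}) to this order directly on the
lattice.

\subsubsection{Comparison with published numerics}

FBRY reported that the wave moves at $\vm$, that it stays positive, and that its amplitude
only decreases. All three observations agree with Eq.~(\ref{Front}), with no need to
rescale the velocity by hand. They also noted negligible sublattice staggering in the
non-interacting quench. Eq.~(\ref{Exact}) shows that the staggering vanishes identically at
linear order for every $\gamma$. The negative trough that develops in their continuum
curves at later times has no counterpart in Eq.~(\ref{Front}).

Their data have $\sqrt M\geq0.27$ and $t/\Delta\leq15$, which is too narrow a range to
separate the regimes in Table~\ref{Regimes}. We have performed no simulations, and the
exponents remain to be tested numerically.


\section{Summary and Conclusion\label{Conc}}

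\subsection{Summary of results}

We have determined the long-time fate of the density waves launched by an XXZ to band
insulator quench. In the soft limit, the front is given by Eq.~(\ref{Front}) at all times
$t\gg\Delta$. It travels at $\vm$ and decays successively as $t^{-s/2}$, $t^{-1/2}$, and
$t^{-2/3}$. For $\sigma<1$ the anomalous dimension can be read off in two ways: from the
first decay exponent, or from the gap dependence $M^{(\sigma-1)/2}$ of the later
amplitudes. The growing supersoliton does not occur in the chain. In the continuum it is
the first correction to a packet that can never exceed the height of the initial bump.

\subsection{On field theory methods in quantum quenches}

Field theory plays two roles in this problem, and it succeeds in one of them. It supplies
all that is needed about the initial state, since the front selects $p\ll1$. It does not
supply the dynamics. Band curvature is irrelevant in equilibrium, but at $p\sim\sqrt M$ it
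shifts the velocity as much as the relevant mass term does. The two must be kept together,
as in Eq.~(\ref{Lag}). Once this is done the front is again universal, up to the single
amplitude $\cA$.

\subsection{Open questions and extensions}

We have not treated the nonlinear response in $Q$, the logarithm at $\sigma=1$, or
interactions after the quench. The last of these was also posed in
Ref.~\onlinecite{FBRY}, and requires different methods.

Our approach should extend to other quadratic final Hamiltonians, such as the pi-flux
lattice of Ref.~\onlinecite{DavisFoster}. The lattice checks in that work used a single
particle or a non-interacting initial state. Such states populate only
$p\lesssim1/\Delta$, and so are insensitive to the effect found here. It would be useful
to recompute the proposed cold atom signal with the full band structure.


\appendix

\section{Asymptotic analysis\label{APP--AA}}

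In this appendix, we derive Eqs.~(\ref{Front}) and (\ref{Airy}). We fix $Y$ and assume
$|y|\leq Y\lambda$. The symbols $C$ and $c$ denote positive constants that may change from
line to line. They are independent of $\Delta$, $t$, and $M\leq1$, and of the parameter
$\Lambda$ below. We set $b=\sqrt{\lambda/t}$, which tends to zero. Since $p_*$ is of order
$\sqrt M$, the scale $\cH$ is of order $(Q/\lambda)\,b\,(b+p_*)^{s-1}$.

\subsection{Two estimates}

Writing the cosines in Eq.~(\ref{Exact}) as exponentials produces four terms,
\begin{equation}\label{Four}
	\frac12\int_0^{\pi/2}dp\int_{-p_*}^{p_*}\frac{dq}{2\pi}\,f(p,q)\,e^{i\Phi},
	\qquad\Phi=qx-\Omega t.
\end{equation}
The intraband terms have $\Omega=\pm(E_+-E_-)$ and $f=\tilde\rho_0w\cos^2\Theta$. The
interband terms have $\Omega=\pm(E_++E_-)$ and $f=\tilde\rho_0w\sin^2\Theta$.

The angle $\vartheta$ is bounded and piecewise monotonic. By Eq.~(\ref{Input}), both $|f|$
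and its variation in $q$ are therefore at most $CQp^{s-1}$. The derivative
$\partial_q\Phi$ is an algebraic function of $e^{iq/2}$ of fixed degree, so that it has a
bounded number of monotonic pieces. One integration by parts (the van der Corput
lemma\cite{Stein}) gives, on any $q$ interval,
\begin{equation}\label{vdC}
	\left|\int dq\,f\,e^{i\Phi}\right|\leq\frac{CQ\,p^{s-1}}{\min|\partial_q\Phi|}.
\end{equation}

Next define the velocity deficit $d(p)=\vm-v(p)$. For $0\leq p\leq\pi/2$,
Eq.~(\ref{vIdentity}) and $\vm+v\leq4$ imply that
\begin{equation}\label{dBound}
	d(p)\geq\left(\epsilon-\frac{\bar M}{\epsilon}\right)^2
	=\frac{(\sin^2p-\sin^2p_*)^2}{\epsilon^2}\geq c\,(p-p_*)^2.
\end{equation}
The last step uses $\epsilon\leq\sin p+M\leq C(\sin p+\sin p_*)$ and $p_*<\pi/4$. The
deficit falls monotonically from $\vm$ to zero on $[0,p_*]$, and rises back to $\vm$ on
$[p_*,\pi/2]$. If $p_\pm$ lies outside $[0,\pi/2]$, then $d(p_\pm)>\vm$. Consequently
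\begin{equation}\label{dSum}
	d(p_+)+d(p_-)\geq d(p),\qquad d(p_+)+d(p_-)\geq c\,q^2.
\end{equation}

\subsection{Localization of the right-moving term}

For $\Omega=E_+-E_-$ we have
\begin{equation}
	\partial_q\Phi=y+\frac t2\left[d(p_+)+d(p_-)\right].
\end{equation}
Fix a number $\Lambda$ that is large compared with $1$ and $Y$, and retain the region
\begin{equation}\label{Window}
	d(p)\leq\Lambda b^2,\qquad|q|\leq\Lambda/\lambda.
\end{equation}

Where $d(p)>\Lambda b^2$, Eqs.~(\ref{dBound}) and (\ref{dSum}) give
$\partial_q\Phi\geq t\,d(p)/4\geq ct[\Lambda b^2+(p-p_*)^2]$. By Eq.~(\ref{vdC}), these
momenta contribute at most
\begin{equation}\label{Tail}
	\frac{CQ}{t}\int_0^\infty\frac{p^{s-1}\,dp}{\Lambda b^2+(p-p_*)^2}
	\leq\frac{CQ\,(b+p_*)^{s-1}}{t\,b\,\sqrt\Lambda}\leq\frac{C\,\cH}{\sqrt\Lambda}.
\end{equation}
The first inequality follows by rescaling $p$ if $\sqrt\Lambda\,b>p_*$, and by splitting
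the integral at $p_*/2$ otherwise.

The remaining momenta obey $|p-p_*|\leq C\sqrt\Lambda\,b$, so that over them
\begin{equation}\label{Measure}
	Q\int dp\,p^{s-1}\leq C\sqrt\Lambda\,\lambda\,\cH.
\end{equation}
Consider $|q|>\Lambda/\lambda$ for these $p$. If $\lambda=\Delta$, the Gaussian limits the
contribution to $C\sqrt\Lambda\,e^{-\Lambda^2/4}\cH$. If $\lambda=t^{1/3}$, then
Eq.~(\ref{dSum}) gives $\partial_q\Phi\geq c\Lambda^2\lambda$, and Eq.~(\ref{vdC}) limits
it to $C\Lambda^{-3/2}\cH$. Restricting to Eq.~(\ref{Window}) therefore costs at most
$C\cH/\sqrt\Lambda$.

\subsection{The retained region}

By Eq.~(\ref{Measure}), the integral of $Qp^{s-1}$ over the retained region is at most
$C\Lambda^{3/2}\cH$. At fixed $\Lambda$, it suffices to find the phase to accuracy $o(1)$
and $f$ to accuracy $o(Qp^{s-1})$.

In the soft limit, the product and the difference of $\epsilon$ and $\bar M/\epsilon$ both
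tend to zero in this region, by Eq.~(\ref{dBound}). Hence $p\rightarrow0$ and
$M/p\rightarrow0$ uniformly. Moreover $|q|/p\leq\Lambda(M/p)/(M\Delta)\rightarrow0$, and
$\Lambda/\lambda\ll p_*$. Since $|d\vartheta/dp|\leq1/(2\sin p)$, we have
$\Theta\rightarrow0$. Eq.~(\ref{Input}) now gives
$f=\tilde\rho_0(q)\,p^{s-1}[s\cA+o(1)]$.

Taylor's theorem gives
\begin{equation}
	\Phi=qy+q\,t\,d(p)-\frac{t\,q^3}{24}\,v''(p'),
\end{equation}
for some $p'$ between $p_-$ and $p_+$. For $M\ll p\ll1$ one has
$v''=-(2+6\bar M^2/\epsilon^4)[1+o(1)]$. Eq.~(\ref{dBound}) shows that
$|\bar M/\epsilon^2-1|\leq\sqrt d/\epsilon$, and thus
$v''=-8+o(1)+O(\sqrt d/p+d/p^2)$. In the retained region $t|q|^3\leq\Lambda^3$ and
$t|q|d\leq\Lambda^2$, so that
\begin{equation}
	t|q|^3\left(\frac{\sqrt d}{p}+\frac{d}{p^2}\right)
	\leq\Lambda^{5/2}\frac{|q|}{p}+\Lambda^2\frac{q^2}{p^2}\rightarrow0.
\end{equation}
The cubic term is therefore $tq^3/3+o(1)$.

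We change variables to $\bar p=\epsilon\sqrt{M/\bar M}$. Both $\bar p/p$ and $d\bar p/dp$
tend to one, and Eq.~(\ref{vIdentity}) gives $d(p)=(\bar p-M/\bar p)^2[1+o(1)]$. Up to
$o(\cH)$, we are left with the retained part of
\begin{equation}\label{Model}
	\frac{s\cA}{2}\int_0^\infty d\bar p\;\bar p^{\,s-1}
	\int_{-\infty}^\infty\frac{dq}{2\pi}\,\tilde\rho_0(q)
	\exp\left\{iq\left[y+t\left(\bar p-\frac{M}{\bar p}\right)^2\right]
	+\frac{i\,t\,q^3}{3}\right\}.
\end{equation}
The phase derivative here is at least $y+t(\bar p-\sqrt M)^2+tq^2$. The estimates of the
previous subsection apply again, and restoring the full range costs at most
$C\cH/\sqrt\Lambda$. We take the soft limit first and $\Lambda\rightarrow\infty$ second.
The substitution in Eq.~(\ref{Lag}) then turns Eq.~(\ref{Model}) into Eq.~(\ref{Front}).

The limits in Eqs.~(\ref{RegI}), (\ref{RegII}), and (\ref{RegIII}) can likewise be taken
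inside the retained region, because the bounds on the rest are uniform.

\subsection{The other three terms}

For $\Omega=-(E_+-E_-)$, at least one of $v_\pm$ is non-negative. Thus
$\partial_q\Phi\geq y+\vm t/2$, and Eq.~(\ref{vdC}) bounds this term by
$CQ/t\leq Cb\,\cH$.

For the interband terms, $\partial_q\Phi=x\mp t(v_+-v_-)/2$. There are two cases.

Suppose first that $Mt/\lambda\rightarrow\infty$. If $p$ is farther than $p_*/2$ from both
$0$ and $\pi/2$, then $v_\pm\geq0$ and the bound $CQ/t$ applies again. For the other
momenta, $v_\pm$ can have opposite signs. When they do, one of $p_\pm$ lies within
$p_*/2$ of $0$ or $\pi/2$, where $|v|\leq\vm-cM$ by Eq.~(\ref{dBound}). Hence
$\partial_q\Phi\geq cMt$. These momenta carry a weight $\int dp\,p^{s-1}\leq CM^{s/2}$, and
contribute at most
\begin{equation}
	\frac{CQM^{s/2}}{Mt}\leq C\,\cH\sqrt{\frac{\lambda}{Mt}}=o(\cH).
\end{equation}

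Suppose instead that $Mt/\lambda$ stays bounded. Then $\lambda=\Delta$, and $\cH$ is at
least of order $QM^{s/2}/\Delta$. We use $\sin^2\Theta\leq C\min(1,q^2/p^2)$ and integrate
$|f|$ directly. The result is at most $CQ\Delta^{-1-s}$, which is smaller than $\cH$ by a
factor of order $(M\Delta^2)^{-s/2}\rightarrow0$.

Every sequence of parameters has a subsequence of one of these two types. This completes
the derivation of Eq.~(\ref{Front}).

\subsection{Fixed gap}

Now let $t\rightarrow\infty$ at fixed $M$ and $\Delta$, and allow the constants to depend
on $M$. The localization argument is unchanged, with $\cH$ of order $t^{-2/3}$. The other
three terms are $O(1/t)$. In the retained region both $q$ and $p-p_*$ are $O(t^{-1/3})$.
There $f\rightarrow Qw(p_*)$, and Eq.~(\ref{vTop}) gives
\begin{equation}
	\Phi=q\left[y+2\vm t(p-p_*)^2\right]+\frac{\vm t\,q^3}{6}+o(1).
\end{equation}
We restore the full range as before. With $\ell=(\vm t/2)^{1/3}$, the $q$ integral yields
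\begin{equation}
	\delta\rho=\frac{Qw(p_*)}{2\ell}\int_{-\infty}^\infty dp\,
	\Ai\left[\frac y\ell+4\ell^2(p-p_*)^2\right]+o(t^{-2/3}).
\end{equation}
Eq.~(\ref{AiryId}) converts this into Eq.~(\ref{Airy}).


\section{The weight $w(p)$ at weak coupling\label{APP--Weak}}

In this appendix, we evaluate Eq.~(\ref{wStatic}) to order $\gamma^2$. The perturbative
mode occupation is standard (see e.g.\ Ref.~\onlinecite{Hsu12}). We require its derivative
with respect to $k_F=\pi\rho$.

On a ring of $N$ sites, the interaction scatters a pair $k_{1,2}=\bar k\pm\xi$ into
$k_{3,4}=\bar k\pm\xi'$. The antisymmetrized matrix element is
$(8\gamma/N)\sin\xi\sin\xi'$, and the energy cost is $4\cos\bar k\,(\cos\xi-\cos\xi')$.
For $k=k_3$ outside the Fermi sea,
\begin{equation}\label{nk}
	n_k=\frac{\gamma^2}{8\pi^2}\int dk_1\,dk_2\;
	n^0_{k_1}n^0_{k_2}(1-n^0_{k_4})\,\mathcal T,\qquad
	\mathcal T=\frac{4\sin^2\xi\,\sin^2\xi'}{\cos^2\bar k\,(\cos\xi-\cos\xi')^2}.
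\end{equation}
Here $n^0$ is the free Fermi step. Momenta are defined modulo $2\pi$, so that umklapp
processes are included.

The derivative with respect to $k_F$ pins one of $k_1$, $k_2$, $k_4$ to a Fermi point. We
set $k_F=\pi/2$ and $k=\pi/2+2\beta$, and consider first the right Fermi point.

If $k_1=\pi/2$, the step functions require $k_2=-\pi/2+2(\beta-\varphi)$ with
$0<\varphi<\beta$. Then $\mathcal T=(\cot\beta-\tan\varphi)^2$, and the $k_2$ integral is
\begin{equation}
	I_1=2\int_0^\beta d\varphi\,(\cot\beta-\tan\varphi)^2
	=2\left[\beta\cot^2\beta+2\cot\beta\,\ln\cos\beta+\tan\beta-\beta\right].
\end{equation}
Pinning $k_2$ gives the same result.

If $k_4=\pi/2$, we can take $\bar k=-\pi/2+\beta$ and $\xi'=\pi+\beta$, with
$|\xi|<\beta$. This term enters with a minus sign, and its integral is
\begin{equation}
	I_2=\int_{-\beta}^\beta\frac{4\sin^2\xi\;d\xi}{(\cos\xi+\cos\beta)^2}
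	=4\tan\beta-8\beta-8\cot\beta\,\ln\cos\beta.
\end{equation}

The total is $2I_1-I_2=4g(\beta)$, with $g$ as in Eq.~(\ref{Weak}). By reflection, the left
Fermi point gives the same expression with $\beta\rightarrow\pi/2-\beta$. Since
$w=2\,\partial n_k/\partial k_F$ and $\beta=p/2$, we arrive at Eq.~(\ref{Weak}).

To see that $w>0$, let $z=\sin^2\beta$. The non-logarithmic terms in
$g(\beta)+g(\pi/2-\beta)$ exceed $1/\sin\beta+1/\cos\beta\geq2\sqrt2$. The logarithmic
terms sum to
\begin{equation}
	\frac{2\left[z\ln z+(1-z)\ln(1-z)\right]}{\sqrt{z(1-z)}}\geq-4\ln2,
\end{equation}
by a standard bound on the binary entropy.\cite{Lin91} Positivity follows because
$2\sqrt2>4\ln2$.

Finally, integrating Eq.~(\ref{Weak}) gives, for $p\ll1$,
\begin{equation}
	\int_p^{\pi/2}dp'\,w(p')\simeq\sigma\left[1-\frac{\pi^2}{6}-\ln\frac p2\right].
\end{equation}
By Eqs.~(\ref{wStatic}) and (\ref{InputA}), this must match the expansion of
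$1-\cA p^\sigma$. To first order in $\sigma$, therefore,
\begin{equation}
	\cA=1+\sigma\left(\frac{\pi^2}{6}-1-\ln2\right).
\end{equation}
Equivalently, $\alpha\rightarrow\frac14\exp(\pi^2/6-1-\gamma_E)\approx0.27$ as
$\sigma\rightarrow0$, where $\gamma_E$ is Euler's constant. This continues the trend of the
DMRG values quoted below Eq.~(\ref{LLCorr}).


\end{document}
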